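\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newcommand\opt{\mathit{opt}}
\newcommand\CR{\mathit{cr}}
\newcommand\es{\mathcal{S}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Solving the wiretap game with one spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the \emph{wiretap game}, one player hides a connected spanning subgraph of a graph and the other tries to name one of its edges. Aziz, Lachish, Paterson and Savani described all maxmin strategies of the wiretapper by a partial order on blocks of edges. From the layers of this order they obtained, in polynomial time, the nucleolus of the \emph{spanning connectivity game}.

We give a short proof of their theorem. Perturbing a generic maxmin strategy shows that the exchanges of a single spanning tree determine the whole maxmin-polytope. The same exchanges identify the nucleolus. The proof rests on the exchange test for minimum spanning trees. It needs no optimal strategy of the hider, no duality or submodularity, and no sequence of linear programs.
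\end{abstract}

\section{Introduction}

Traffic in a communication network need not use every link, since any set of links that connects all nodes will do. An operator who fears eavesdropping can choose this set at random. Aziz, Lachish, Paterson and Savani~\cite{ALPS} modelled the resulting conflict by the \emph{wiretap game}. A \emph{hider} selects a connected spanning subgraph, a \emph{wiretapper} selects an edge, and the wiretapper wins if the edge is in use.

Their main theorem has three parts. The maxmin strategies of the wiretapper are the distributions that respect a partial order on the \emph{prime-partition} of the edges. Weighting each edge by its height in this order gives a distinguished maxmin strategy, which is the nucleolus of an associated cooperative game. The partition, the order and the nucleolus can be found in polynomial time. (These are Theorems~2--5 and Proposition~6 in the arXiv version of~\cite{ALPS}, whose numbering we use.)

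\paragraph{\bf Our results.}
We reprove all three parts, as Theorems~\ref{t:polytope}--\ref{t:nucleolus} below. Take a maxmin strategy $\beta$ with as few ties and zeros as possible, and a minimum spanning tree $T$ for $\beta$. A small change of $\beta$ that keeps its ties and zeros leaves $T$ minimum. The change cannot increase the weight of $T$, because $\beta$ is optimal. It cannot decrease that weight either, because the opposite change would then increase it. So $T$ has the same weight under \emph{all} distributions with these ties and zeros. Such a distribution is therefore maxmin exactly when $T$ is minimum for it, and this is a system of inequalities $x(e)\ge x(f)$.

The value of the game and the cut-rate characterization of maxmin strategies, from which~\cite{ALPS} starts, now come out as consequences. We also treat graphs with a bridge, and prove the description of the extreme points that is stated in~\cite{ALPS} without proof.

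\paragraph{\bf Related work.}
The proof in~\cite{ALPS} first characterizes maxmin strategies by a two-case induction on the number of distinct weights. It then uncrosses optimal edge sets, peels off minimal ones, and finds exchanges by counting components. None of these steps is needed here. We do take from~\cite{ALPS} the definitions, the strategy $\beta$ and the statement of Lemma~\ref{l:tree}. The two ideas behind Theorem~\ref{t:layers} are also theirs: to test a strategy on subgraphs one step from a best response, and to observe that all weights are multiples of one number. Our contribution is to prove Lemma~\ref{l:tree} first, directly from optimality, and to derive everything else from that one tree.

The prime-partition is part of the principal partition, whose theory is built on submodularity; see Fujishige~\cite{Fuj}. Equilibria of the wiretap game and its generalizations are computed in~\cite{GWA,Sze,AKP}. Layered orders also give the nucleolus of network strength games~\cite{BB} and arboricity games~\cite{XF} when the core is nonempty.

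The closest work, and the shortest earlier route known to us, is that of Liu, Xiao, Chen and Fang~\cite{LXCF} and Liu, Xiao and Fang~\cite{LXF}. They treat matroid packing and covering games, but their method applies here too. They take an optimal fractional packing or cover by bases, superimpose the exchange graphs of all its bases, and obtain the blocks and their order from strong components by complementary slackness. The bijective base exchange theorem then reduces the second linear program of the standard nucleolus scheme to local constraints, which are solved by layers. We share with them the use of exchange inequalities. One perturbation of one tree replaces the packing and the duality argument, and a direct comparison of excess vectors replaces the exchange theorem and the linear programs.

\section{The wiretap game}

Let $G=(V,E)$ be a connected loopless graph with $m$ edges, possibly parallel. We assume $|V|\ge3$; on two vertices the uniform distribution is the only maxmin strategy. Let $\es$ be the family of edge sets of connected spanning subgraphs, and let $\Delta(E)$ be the set of probability distributions on $E$. Write $x(S)=\sum_{e\in S}x(e)$ and
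\[
w^*(x)=\min_{S\in\es}x(S),\qquad
v=\max_{x\in\Delta(E)}w^*(x),\qquad
X=\{x\in\Delta(E): w^*(x)\ge v\}.
\]
Thus $v$ is the \emph{value} of the game and the convex set $X$ is the \emph{maxmin-polytope}. A \emph{best response} to $x$ is a set $S\in\es$ with $x(S)=w^*(x)$. Weights are nonnegative, so some best response is a spanning tree. We call such a tree \emph{minimum} for~$x$.

An \emph{exchange} of a spanning tree $T$ is a pair $(e,f)$ with $e\notin T$ and $f\in T$ such that $T+e-f$ is a spanning tree. The following test is standard, and Appendix~\ref{a:prelim} recalls its proof.

\begin{fact}\label{f:mst}
A spanning tree $T$ is minimum for $x$ if and only if $x(e)\ge x(f)$ for every exchange $(e,f)$ of $T$.
\end{fact}

For $A\subseteq E$, let $c(A)$ be one less than the number of components of $(V,E\setminus A)$. This is the least number of edges of $A$ in a member of $\es$. So for $A\ne\emptyset$ the uniform distribution $u_A$ on $A$ satisfies
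\begin{equation}\label{e:uniform}
w^*(u_A)=c(A)/|A|.
\end{equation}
This ratio is the \emph{cut-rate} $\CR(A)$. Its maximum, denoted by $\opt$, is the reciprocal of the \emph{strength} of $G$.

\section{Overview of results}

We begin with the ties and zeros that all maxmin strategies share.

\begin{definition}
Edges $e$ and $f$ are equivalent if $x(e)=x(f)$ for all $x\in X$. The equivalence classes form the \emph{prime-partition}. The \emph{degenerate set} $D$ consists of the edges on which every $x\in X$ vanishes. It is either empty or a class, and the other classes are called \emph{blocks}.
\end{definition}

A distribution $x$ is \emph{blockwise} if it vanishes on $D$ and takes a single value $x_P$ on each block $P$. By definition, every member of $X$ is blockwise. The next fact uses only the convexity of $X$; see Appendix~\ref{a:prelim}.

\begin{fact}\label{f:generic}
There is $\beta\in X$ whose values on the blocks are positive and distinct.
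\end{fact}

So the prime-partition is the partition of $E$ by the values of $\beta$, and it refines the partition by the values of any $x\in X$. This is how it is defined in~\cite{ALPS}. \emph{For the rest of the paper we fix $\beta$ and a spanning tree $T$ that is minimum for $\beta$.}

\begin{definition}
A set $H\in\es$ is an \emph{omni-connected-spanning-subgraph}, or \emph{omni-subgraph} for short, if $|H\cap P|=v|P|$ for every block $P$.
\end{definition}

For an omni-subgraph $H$ and any blockwise distribution $x$ we have
\begin{equation}\label{e:omni}
x(H)=\sum_P x_P\,v|P|=v.
\end{equation}
The following lemma is the main step.

\begin{lemma}\label{l:tree}
The tree $T$ is an omni-subgraph.
\end{lemma}

\begin{proof}
Let $P$ be a block with indicator vector $\one_P$, and put $z=\one_P-|P|\beta$. Then $z$ sums to zero, vanishes on $D$ and is constant on each block. For small $\eps>0$, both $\beta+\eps z$ and $\beta-\eps z$ are therefore distributions that order the edges as $\beta$ does, with the same ties. By Fact~\ref{f:mst}, $T$ is minimum for both, so
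\[
v\pm\eps z(T)=w^*(\beta\pm\eps z)\le v.
\]
Hence $0=z(T)=|T\cap P|-v|P|$. \qed
\end{proof}

\begin{definition}\label{d:order}
For distinct blocks $P,Q$, draw an \emph{arc} from $P$ to $Q$ if $T$ has an exchange $(e,f)$ with $e\in P$ and $f\in Q$. Write $P\succ Q$ if a nonempty path of arcs runs from $P$ to $Q$. If $P\succ Q$ and no block lies between them, then $P$ is a \emph{parent} of $Q$, and $Q$ is a \emph{child} of $P$.
\end{definition}

By Facts~\ref{f:mst} and~\ref{f:generic}, $\beta$ strictly decreases along arcs, so $\succ$ is a strict partial order. Each parent is joined to each of its children by an arc.

\begin{theorem}\label{t:polytope}
A distribution $x$ is maxmin if and only if it is blockwise and $x_P\ge x_Q$ whenever $P$ is a parent of $Q$.
\end{theorem}

Call a nonempty union of blocks \emph{closed} if, together with a block $Q$, it contains every $P\succ Q$. As in~\cite{ALPS}, a block $P$ \emph{leads to} another block $Q$ if $H+e-f\in\es$ for some omni-subgraph $H$, some $e\in P\setminus H$ and some $f\in Q\cap H$.

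\begin{corollary}\label{c:value}
\begin{enumerate}
\item[(a)] We have $v=\opt$, and the sets of cut-rate $\opt$ are exactly the closed sets.
\item[(b)] The order $\succ$ is the transitive closure of ``leads to''. In particular, it is the order of~\cite{ALPS} and does not depend on $\beta$ or $T$.
\end{enumerate}
\end{corollary}

Both statements are proved in Appendix~\ref{a:order}. They show that $D=\emptyset$ exactly when $\CR(E)=\opt$. They also show that a distribution $x$ is maxmin exactly when every nonempty level set $A=\{e:x(e)\ge t\}$ with $t>0$ has $c(A)=\opt\,|A|$. Subtracting these equations for consecutive level sets gives the form stated in~\cite[Theorem~1]{ALPS}.

We next choose among the maxmin strategies. A \emph{prime-edge-distribution} is a member of $X$ with the fewest best responses. Call $x\in X$ \emph{strict} if it is positive on every block and $x_P>x_Q$ whenever $P$ is a parent of $Q$. For example, $\beta$ is strict.

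\begin{lemma}\label{l:strict}
Every omni-subgraph is a best response to every $x\in X$, and a strict $x$ has no other best responses. If $v<1$, then the prime-edge-distributions are exactly the strict members of $X$.
\end{lemma}

\begin{definition}
The \emph{height} of a block $P$ is the number of blocks in a longest descending chain that starts at $P$. The \emph{layer} $L_i$ is the union of the blocks of height $i$. Put $\kappa=1/\sum_i i|L_i|$, and let $\nu$ be the distribution that equals $i\kappa$ on $L_i$ and $0$ on $D$.
\end{definition}

A \emph{second-best response} is a lightest member of $\es$ among those that are not best responses. If $v=1$, a maxmin strategy has none.

\begin{theorem}\label{t:layers}
Let $v<1$. Then $\nu$ is a prime-edge-distribution, and its second-best responses have weight $v+\kappa$. Every other $x\in X$ gives weight less than $v+\kappa$ to some $S\in\es$ that is not an omni-subgraph. Hence $\nu$ is the only prime-edge-distribution that maximizes the weight of a second-best response.
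\end{theorem}

Lemma~\ref{l:strict} and Theorem~\ref{t:layers} are proved in Appendix~\ref{a:nucleolus}.

\begin{theorem}\label{t:compute}
The prime-partition, the degenerate set, the parent-child relation and $\nu$ can be found in polynomial time.
\end{theorem}

The proof, in Appendix~\ref{a:compute}, compares two edges by one strength computation. It does not need to find $\beta$ or $T$.

The last three appendices are supplements. Appendix~\ref{a:strength} gives an elementary strength algorithm. Appendix~\ref{a:leads} checks that ``leads to'' is already transitive, so that the parents of Definition~\ref{d:order} are literally those of~\cite{ALPS}. Appendix~\ref{a:extreme} finds the extreme points of $X$. It also shows that the number of inequalities in Theorem~\ref{t:polytope}, called linear in the abstract of~\cite{ALPS}, is unavoidably quadratic in $m$ for some graphs.

\section{Spanning connectivity games}

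In the \emph{spanning connectivity game} the players are the edges. A coalition $S\subseteq E$ is \emph{winning}, with worth $1$, if $S\in\es$. Otherwise it is \emph{losing}, with worth $0$. No single edge wins, so the imputations are the members of $\Delta(E)$. The \emph{excess} of $S$ under $x$ is $x(S)$ minus the worth of $S$. The \emph{least core} consists of the imputations that maximize the smallest excess. The \emph{nucleolus}~\cite{Sch} is the imputation whose excesses, sorted in nondecreasing order, form the lexicographically largest vector.

\begin{theorem}\label{t:nucleolus}
The least core is $X$, and the nucleolus is $\nu$.
\end{theorem}

\begin{proof}
Losing coalitions have nonnegative excess, so the smallest excess under $x$ is $w^*(x)-1$. Thus the least core is $X$, and it remains to compare $\nu$ with any other $x\in X$.

Let $\mathcal F$ be the family of coalitions with the smallest excess, $v-1$, under $\nu$. Since $1/\kappa$ is an integer, all excesses under $\nu$ are integer multiples of $\kappa$. Those outside $\mathcal F$ are therefore at least $v-1+\kappa$. We claim that under $x$ every member of $\mathcal F$ has excess $v-1$, and some other coalition has excess below $v-1+\kappa$. The two sorted vectors then agree in their first $|\mathcal F|$ entries, and the next entry is larger for~$\nu$.

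If $v<1$, then $\mathcal F$ consists of the omni-subgraphs, and the claim is given by Lemma~\ref{l:strict} and Theorem~\ref{t:layers}.

If $v=1$, then $X$ consists of the distributions supported on the edges common to all members of $\es$, that is, on the bridges. The blocks are the single bridges and there are no arcs, so $\nu$ gives $\kappa$ to each bridge. Now $\mathcal F$ consists of the winning coalitions and the coalitions containing no bridge of $G$. All of them have excess $0$ under $x$. Some bridge $e$ has $x(e)<\kappa$, and $\{e\}$ is the required coalition. \qed
\end{proof}

\section{Further research}

We have not tried to make the algorithm fast. It would be interesting to know whether the prime-partition and $T$ can be built together, by an algorithm that keeps only one tree at a time. Our argument also says little about the minmax strategies of the hider, since it never uses one.

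\appendix

\section{Appendix: Preliminaries}\label{a:prelim}

\paragraph{\bf Proof of Fact~\ref{f:mst}.}
The condition is clearly necessary. Suppose it holds, and take a minimum tree $T'$ with as many edges of $T$ as possible. If $e\in T'\setminus T$, then the path in $T$ between the ends of $e$ has an edge $f$ joining the two components of $T'-e$. The pair $(e,f)$ is an exchange of $T$, so $T'-e+f$ is a minimum tree with more edges of $T$. This is impossible, so $T'=T$. \qed

\paragraph{\bf Proof of Fact~\ref{f:generic}.}
We must avoid the hyperplanes $x(e)=0$ for $e\notin D$, and $x(e)=x(f)$ for inequivalent $e,f$. None of them contains $X$. Start anywhere in $X$ and consider them in turn. If the current point lies on the next hyperplane, move it slightly towards a point of $X$ off that hyperplane. A small enough move keeps it off the earlier ones. \qed

\section{Appendix: Partial order}\label{a:order}

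\paragraph{\bf Proof of Theorem~\ref{t:polytope}.}
Maxmin distributions are blockwise, so let $x$ be blockwise. By Lemma~\ref{l:tree} and~\eqref{e:omni}, $x(T)=v$. Hence $x$ is maxmin if and only if $T$ is minimum for $x$, that is, if and only if $x(e)\ge x(f)$ for every exchange $(e,f)$ of~$T$. This inequality is automatic if $f\in D$ or if $e$ and $f$ are equivalent. Any other exchange has $\beta(e)>\beta(f)>0$ and so defines an arc. The inequalities along arcs are equivalent, by transitivity, to those between parents and children. \qed

\paragraph{\bf Proof of Corollary~\ref{c:value}.}
(a) By~\eqref{e:uniform}, $\CR(A)\le v$, with equality exactly when $u_A\in X$. By Theorem~\ref{t:polytope}, this happens exactly when $A$ is closed. The set $E\setminus D$ is closed, so $\opt=v$.

(b) Each arc is an instance of ``leads to'', by Lemma~\ref{l:tree}. Conversely, let $P$ lead to $Q$ through $H,e,f$. Every $x\in X$ has $v\le x(H+e-f)=v+x_P-x_Q$. Take $x$ uniform on the closed set formed by $Q$ and the blocks above it. Then $x_P\ge x_Q>0$, so $P\succ Q$. \qed

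\section{Appendix: The nucleolus}\label{a:nucleolus}

Suppose $v<1$. By Lemma~\ref{l:tree}, each block $P$ has an edge $e\notin T$; put $S_P=T+e$. For a parent $P$ and its child $Q$, put $S_{PQ}=T+e-f$, where $(e,f)$ is an exchange that defines the arc between them. These sets lie in $\es$, and for all $x\in X$,
\begin{equation}\label{e:tests}
x(S_P)=v+x_P,\qquad x(S_{PQ})=v+x_P-x_Q.
\end{equation}
They are not omni-subgraphs, as each has one edge too many in $P$.

\paragraph{\bf Proof of Lemma~\ref{l:strict}.}
The first assertion is~\eqref{e:omni}. Let $H$ be a best response to a strict $x$, let $P$ be a block, and put $z=\one_P-|P|x$. By Theorem~\ref{t:polytope}, $x\pm\eps z\in X$ for small $\eps>0$, so $v\pm\eps z(H)\ge v$. Thus $0=z(H)=|H\cap P|-v|P|$, and $H$ is an omni-subgraph. If $v<1$ and $x\in X$ is not strict, then one of the sets in~\eqref{e:tests} is an additional best response. \qed

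\paragraph{\bf Proof of Theorem~\ref{t:layers}.}
A parent has greater height than its children, so $\nu$ is a strict member of $X$. By Lemma~\ref{l:strict}, it is a prime-edge-distribution. All weights $\nu(S)$, including $\nu(T)=v$, are integer multiples of $\kappa$. A second-best response therefore has weight at least $v+\kappa$, and $S_P$ attains this for $P$ of height $1$.

Let $x\in X$ differ from $\nu$. Both sum to $1$, so some block $P$ has $x_P<\nu_P$. Choose one of least height $i$. If $i=1$, then $x(S_P)<v+\kappa$. Otherwise $P$ has a child $Q$ of height $i-1$, and $x_Q\ge\nu_Q$ by the choice of $P$. Then $x(S_{PQ})<v+\nu_P-\nu_Q=v+\kappa$. If $x$ is a prime-edge-distribution, Lemma~\ref{l:strict} shows that the set just found is not a best response to it. This gives the last assertion. \qed

\section{Appendix: Proof of Theorem~\ref{t:compute}}\label{a:compute}

We use the same subroutine as~\cite{ALPS}: for positive integer edge weights $\omega$, the number $\opt_\omega=\max_{A\ne\emptyset}c(A)/\omega(A)$ can be computed in polynomial time~\cite{Cun}. Appendix~\ref{a:strength} proves this for the small weights that we need. Unit weights give $\opt$.

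For nonempty $A$, put $s(A)=m(\opt\,|A|-c(A))$. By Corollary~\ref{c:value}, $s(A)=0$ if $A$ is closed. Otherwise $s(A)\ge1$, because $\opt$ is a fraction with denominator at most $m$. Given distinct edges $e,f$, let $\omega(e)=m+1$ and $\omega(f)=m-1$, and give weight $m$ to all other edges. Then
\[
\frac{c(A)}{\omega(A)}>\frac{\opt}{m}
\quad\Longleftrightarrow\quad
s(A)<\opt\,\bigl(\one_A(f)-\one_A(e)\bigr).
\]
Since $0<\opt\le1$, we have $\opt_\omega>\opt/m$ exactly when some closed set contains $f$ but not $e$. Changing only the weight of $f$ tests in the same way whether any closed set contains $f$.

The second test finds $D$, since $D$ consists of the edges in no closed set. For $e$ in a block $P$ and $f$ in a block $Q$, the first test fails exactly when $P=Q$ or $P\succ Q$. So at most $m^2$ tests give the blocks and their order. The parents, the heights and $\nu$ are read off from the order. \qed

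\section{Appendix: Computing the strength}\label{a:strength}

The following slow but elementary algorithm makes the paper independent of~\cite{Cun}. Balancing the loads of many trees is a familiar idea from matroid partitioning~\cite{Edm} and tree packing~\cite{Tho}.

Replace each edge $g$ by $\omega(g)$ parallel copies. A set of maximum cut-rate contains all copies of $g$ or none, so the maximum cut-rate of the new graph is $\opt_\omega$. For our weights this graph has $M\le m^2$ edges.

Take any $N=M^3$ spanning trees, with repetition allowed, and let the \emph{load} $\ell(e)$ be the number that contain $e$. While one of them has an exchange $(e,f)$ with $\ell(f)\ge\ell(e)+2$, perform it. Each step lowers the integer $\sum_e\ell(e)^2\le MN^2$, so the process ends in polynomial time.

Now grow a set $A$ from one edge of maximum load $L$, adding $e$ whenever one of the trees has an exchange $(e,f)$ with $f\in A$. In each such step $\ell(e)\ge\ell(f)-1$, so all loads in $A$ exceed $L-M$. By Fact~\ref{f:mst}, all $N$ trees are minimum for $u_A$. Hence~\eqref{e:uniform} gives, for every nonempty $B$,
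\[
N\,\CR(A)=\ell(A)/|A|>L-M,\qquad N\,\CR(B)\le\ell(B)/|B|\le L.
\]
Thus $0\le\opt_\omega-\CR(A)<1/M^2$. Both numbers are fractions with denominator at most $M$, so they are equal.

\section{Appendix: The ``leads to'' relation}\label{a:leads}

In~\cite{ALPS}, $P$ is a parent of $Q$ if it leads to $Q$ and does not also do so in two steps. The algorithm there returns the parents in the sense of Definition~\ref{d:order}. With Corollary~\ref{c:value}(b), the next statement shows that the two notions agree.

\begin{proposition}
If $P\succ Q$, then $P$ leads to $Q$.
\end{proposition}

\begin{proof}
Call an exchange \emph{internal} if both its edges lie in one block. The internal exchanges of $T$, viewed as undirected links, connect each block. Indeed, suppose that a component $K$ is a proper part of a block. The proof of Lemma~\ref{l:tree} with $z=\one_K-|K|\beta$ still keeps $T$ minimum and gives $z(T)=0$. Then $\beta+\eps z$ is maxmin but not blockwise, which is impossible.

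A path of arcs from $P$ to $Q$ therefore yields a sequence $e_0,f_1,e_1,\dots,e_{k-1},f_k$ with $e_0\in P$ and $f_k\in Q$, in which each $(e_{i-1},f_i)$ is an exchange and each $(e_i,f_i)$ is an internal exchange. Choose a shortest such sequence over all spanning trees $T'$ that are omni-subgraphs. The tree $T'$ is minimum for $\beta$, so $\beta$ never increases along the sequence. If $k=1$ we are done, so suppose $k\ge2$.

Let $Z_i$ be the cycle in $T'+e_i$. Minimality gives $f_2\notin Z_0$. It also gives $f_1\notin Z_i$ for $i\ge2$: otherwise $\beta(e_i)\ge\beta(f_1)$, so equality holds and $(e_i,f_1)$ is an internal exchange that shortens the sequence. The tree $T'+e_1-f_1$ is again an omni-subgraph. In it the cycles of the $e_i$ with $i\ge2$ are unchanged, and the cycle of $e_0$ is $Z_0\mathbin{\triangle}Z_1$, which contains $f_2$. Deleting $f_1,e_1$ thus gives a shorter sequence, a contradiction. \qed
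\end{proof}

\section{Appendix: Extreme points}\label{a:extreme}

Call a closed set \emph{indecomposable} if it is not a disjoint union of two closed sets. The following is~\cite[Theorem~6]{ALPS}, with the union in its definition of a minimal closed set read as a disjoint union of nonempty sets.

\begin{proposition}
The extreme points of $X$ are the distributions $u_A$ with $A$ closed and indecomposable.
\end{proposition}

\begin{proof}
Every $x\in X$ is a convex combination of the uniform distributions on its nonempty level sets $\{e:x(e)\ge t\}$, $t>0$, and these sets are closed. If a closed set $A$ decomposes, then $u_A$ is a proper convex combination of the uniform distributions on its parts. So every extreme point has the stated form.

Conversely, let $A$ be indecomposable and let $u_A$ be the midpoint of $y,y'\in X$. Then $y$ vanishes outside $A$, and $y_P=y_Q$ along each arc inside $A$. These arcs connect the blocks of $A$, because each of their components is closed. Hence $y=u_A$. \qed
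\end{proof}

Finally, $X$ can have quadratically many facets. For $k\ge2$, join two vertices $a$ and $b$ by a chain of triangles $Q_1,\dots,Q_k$, glued in series at cut vertices. Add $k$ paths $P_1,\dots,P_k$ of length three from $a$ to $b$, each with its own inner vertices. This is a simple graph with $m=6k$. Deleting one edge from each of these $2k$ triples leaves a spanning tree.

Deleting the heaviest edge of each triple shows that $w^*(x)\le2/3$, with equality only if $x$ is constant on each triple. For such $x$, Fact~\ref{f:mst} gives equality exactly when $x_{P_j}\ge x_{Q_i}$ for all $i,j$. These $k^2$ inequalities can all hold strictly, and any one can fail while the others hold. For the latter, take weights proportional to $2$ on $P_j$, to $3$ on $Q_i$, to $4$ on the other paths and to $1$ on the other triangles. So $X$ has at least $m^2/36$ facets.

\end{document}
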